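\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Convex cusps, rice piles, and absorbing states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The force on a slowly pulled elastic line and the mass of a slowly fed
sandpile are sawtooth signals, whose correlator is believed to keep a
cusp in the scaling limit. We prove that this correlator is {\it
convex}, at every system size, for one-dimensional piles fed at one end
and discharging at the other. The result covers the Oslo rice pile,
lattice elastic lines with independent bounded thresholds, and
activated random walks. It means that the outflows of any two
avalanches are anticorrelated, and a similar inequality holds for any
number of avalanches. The normalized correlator therefore obeys the
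size-independent bound $Y(z)\le 1-z/2$ on $[0,1]$, with an optimal
constant. We bound the cusp amplitude from both sides by the mass
fluctuations, and show that the cusp persists under random-site
driving. For directed percolation with many absorbing states, the
correlator on a periodic lattice is a pure exponential in the limit of
weak driving.
\end{abstract}

\maketitle

A domain wall, a crack front or a contact line dragged slowly through a
random medium is at rest most of the time and advances in sudden jumps
\cite{Wiese}. The standard model of this motion is the quenched
Edwards-Wilkinson equation,
\begin{equation}
\partial_t h(x,t)=\nabla^2h(x,t)+F-\theta(x,h(x,t)),
\label{qew}
\end{equation}
with a pulling force $F$ and a random pinning force $\theta$. Its
central observable is the correlator $C(u)$ of the total pinning force
at two positions of the drive a distance $u$ apart. The functional
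renormalization group predicts, in an expansion around $d=4$, that $C$
approaches a universal shape with a {\it cusp} at the origin
\cite{FRG}, and simulations agree \cite{Rosso}. Shapes are compared
through
\begin{equation}
Y(z)=\frac{C(\tau z)}{C(0)},\qquad
\tau=\int_0^\infty\frac{C(u)}{C(0)}\,du .
\label{Y}
\end{equation}
Bonachela, Alava and Mu\~noz \cite{BAM} found numerically that the same
$Y$ describes the mass of self-organized systems with many absorbing
states and a conservation law, which have no quenched disorder. They
measured a different cusp in the directed percolation (DP) class, and
asked whether it could be computed.

The agreement is now understood through exact mappings onto interfaces,
both on the lattice \cite{PB} and, on a line of parameters, in the
continuum \cite{Map}. These identify two problems without solving
either. The correlator is known exactly for a single particle
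\cite{Particle}, but for a line its shape rests on perturbation theory
and numerics. So does the sign of its curvature, which measures
correlations between avalanches. These are negative at first order in
$4-d$ \cite{Thiery} and in simulations of the Manna and Oslo models
\cite{Willis,GM}. The available exact results concern memory rather
than shape. The Oslo pile forgets its state in a finite time
\cite{Dhar}, its avalanche-size covariances sum to cancel the variance
\cite{GM}, and bulk-driven activated random walks on $L$ sites forget a
steady-state sample after $o(L)$ additions \cite{JJM}. A kink at finite
$L$ is automatic for any signal with jumps. The question is whether its
slope, in units of $\tau$, stays away from zero as $L$ grows.

Here we prove an exact shape constraint that settles this for a family
of one-dimensional piles: {\it when the pile is fed at one end and
discharges at the other, the mass correlator is convex for every $L$}.
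The reason is that a grain can leave only after the avalanche has
crossed the whole pile. With a suitable toppling order, it does so at a
moment when nothing is known about the randomness that lies ahead.

The sites are $x=1,\dots,L$, with the outlet at $1$ and the inlet at
$L$. We write $e_v$ for one grain at site $v$, and treat two families
of models.

(i) {\it Threshold piles.} Site $x$ has an integer load $f_x$ and a
toppling counter $h_x$. The thresholds $\theta(x,k)$, $k\in\mathbb Z$,
are independent, identically distributed, bounded integers, with
extreme values $\theta_-<\theta_+$. A site is unstable if
$f_x>\theta(x,h_x)$. Toppling raises $h_x$ by one and replaces $f$ by
$f-\Lambda e_x$, where $\Lambda=-\nabla^2$. This is a lattice version
of Eq.(\ref{qew}) and, with thresholds drawn as they are needed, an
annealed sandpile. The Oslo model \cite{Oslo} has $\theta\in\{1,2\}$.
We allow two boundary conditions, with Green functions
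$G=\Lambda^{-1}$:
\begin{align*}
{\rm (S)}\quad &h_0=0,\ h_{L+1}=h_L,& G_{xy}&=\min(x,y),\\
{\rm (R)}\quad &h_0=h_1,\ h_{L+1}=0,& G_{xy}&=L+1-\max(x,y).
\end{align*}
The mass is $M=(Gf)_1$. In the sandpile geometry (S) it is
$\sum_xf_x$, the total force used in \cite{BAM}. In the rice-pile
geometry (R), where $f_x$ is a slope, it is the weight of the pile. In
both, a grain at $L$ raises $M$ by one, a toppling at $1$ lowers it by
one, and other topplings conserve it.

(ii) {\it Activated random walks} (ARW) \cite{Rolla}, a conserved
reaction-diffusion model. Active particles jump symmetrically to
neighboring sites, and fall asleep at a rate $0<\lambda<\infty$ when
alone. An arriving particle wakes a sleeping one. Particles at $L$ jump
only to the left, and those that reach $0$ are lost. Here $M$ is the
particle number. Each site carries a stack of independent jump and
sleep instructions, and toppling means executing the next one.

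Both families are Abelian: the final state depends neither on the order
of topplings nor on when grains are added. They also obey the {\it
least-action principle}: forcing extra topplings before stabilizing
cannot lower the total number of topplings at any site
\cite{Middleton,Dhar,Rolla}. In (i), the counters reached from $h=0$
form the least $h\ge0$ at which every site is stable.

We add one grain at a time and let the pile relax. In the steady state,
$M_t$ is the mass after avalanche $t$, with mean $\bar M$ and variance
$\sigma^2$. The outflow is $D_t=1+M_{t-1}-M_t\ge0$, so that
$\av{D_t}=1$. The correlator $C(u)=\Cov(M_0,M_u)$ is interpolated
linearly between integers.

Below, we {\bf a)} prove convexity for driving at the inlet and deduce
bounds on the cusp, {\bf b)} transfer the cusp to random-site driving,
and {\bf c)} compute the DP correlator for weak driving.

{\bf a)} Call a configuration $\phi$ {\it fresh} if nothing is known
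about its future. In (i) this means that all current and later
thresholds are independent, with their original law. In (ii) it means
that all particles are active and the remaining instructions are
unread. Let $\cM(\phi)$ be the random mass left when $\phi$ is
stabilized, and let $\mu(\phi)=\av{\cM(\phi)}$. We write $\preceq$ for
stochastic domination. Three lemmas are needed.

{\it Lemma 1. For every fresh $\phi$,}
\begin{equation}
\cM(\phi)\preceq\cM(\phi+e_L).
\label{mono}
\end{equation}
{\it In (S) and in ARW, for $n=e_{v_1}+\dots+e_{v_u}$,}
\begin{equation}
\cM(\phi+Be_L)\preceq\cM(\phi+n)\preceq\cM(\phi+ue_L).
\label{compare}
\end{equation}
{\it Here $B=\lfloor\sum_iv_i/L\rfloor$ in (S). In ARW, $B$ is a sum of
independent Bernoulli variables with means $v_i/L$.}

{\it Proof.} In (i), suppose that $k=G(n'-n)\ge0$. Since $G$ has
integer entries, we can force $k_x$ topplings at each site $x$. This
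turns $\phi+n'$ into a fresh copy of $\phi+n$. By least action it can
only increase the final $h_1$, so $\cM(\phi+n)\preceq\cM(\phi+n')$.
Equation (\ref{mono}) follows from $Ge_L\ge0$, and Eq.(\ref{compare})
from $xv/L\le\min(x,v)\le x$.

In (ii), force one added particle to walk, ignoring sleep instructions,
until it first hits a chosen set. The resulting configuration is fresh,
and by least action the final mass can only decrease. Walking from $L$
to $0$ gives Eq.(\ref{mono}). Walking from $L$ to $v_i$ gives the upper
bound in Eq.(\ref{compare}). A walk from $v_i$ to $\{0,L\}$ ends at $L$
with probability $v_i/L$, which gives the lower bound. $\square$

{\it Lemma 2. There is a fresh $\phi^*$ such that stabilizing
$\phi^*+n$ gives the same law $\pi$ for all $n\ge0$. Under inlet
driving, $\pi$ is approached at least exponentially fast from any
initial state.}

{\it Proof.} For ARW, with one active particle per site as $\phi^*$,
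these are the exact-sampling and mixing theorems of Levine and Liang
\cite{LL}. For (i) we extend Dhar's result for the Oslo model
\cite{Dhar}. Take $\phi^*_x=\theta_+$. Any $h\in\mathbb Z^L$ that
stabilizes $\phi$ satisfies $h\ge G(\phi-\phi^*)$. If
$G\phi\ge G\phi^*$, the constraint $h\ge0$ is thus void, and the final
counters are the least stable $h$ in all of $\mathbb Z^L$. Changing
$\phi$ to $\phi'$ translates this problem by the integer vector
$G(\phi'-\phi)$, which preserves the law of the thresholds. Hence the
final loads and current thresholds have the same law for all such
$\phi$. These include $\phi^*+n$ and, because $Ge_L\ge1$, any
$\phi+ue_L$ with $u$ large. $\square$

We can therefore generate the steady state by stabilizing $\phi^*$ at
$t=0$. In it $M$ is bounded, $C(u)\to0$ and $\tau<\infty$. Lemmas 1 and
2 also give
\begin{equation}
\cM(\phi+ue_L)\preceq M\qquad(u\ge0),
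\label{dom}
\end{equation}
where $M$ has the steady-state law.

{\it Lemma 3. Start from $\phi^*$, always topple the leftmost unstable
site, and add a grain at $L$ whenever the pile is stable. Given all
that has been read so far, the configuration just after each exit of a
grain is fresh.}

{\it Proof.} In (i), find the leftmost unstable site by reading current
thresholds from left to right. We claim that just after a toppling at
$x$, the current thresholds at all sites $\ge x$ are unread. This holds
for the first toppling. After a toppling at $x$, the sites $\le x-2$
are still stable, so there are two cases. The next scan may stop at
some $x'\ge x-1$. It then reads nothing beyond $x'$, and toppling $x'$
renews its threshold. Otherwise the scan finds the pile stable, and the
next toppling occurs at $L$, after one or more additions. The claim is
preserved in both cases. An exit is a toppling at $x=1$, after which no
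current or later threshold has been read.

In (ii), every sleeping particle lies strictly to the left of every
active one. This holds initially. It is preserved when the leftmost
active particle sleeps or jumps to a neighbor, and when a particle is
added at $L$ to a stable pile. An exit requires an active particle at
site $1$, so no particle is then asleep. Exits are stopping times for
the sequence of instructions read, so the remaining instructions keep
their law. $\square$

For ARW, this ordering property and its combination with forced walks
were used by Forien \cite{Forien} to bound the flow out of a segment.
We apply them to time correlations, by summing over the exits within
one avalanche.

{\it Theorem 1. Under inlet driving, in all the models above and for
every $L$, $C$ is nonnegative, nonincreasing and convex on $u\ge0$. For
integers $u\ge1$,}
\begin{equation}
0\le C(u+1)-2C(u)+C(u-1)\le1 ,
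\label{convex}
\end{equation}
{\it and for any distinct times $t_1,\dots,t_k$,}
\begin{equation}
\av{D_{t_1}D_{t_2}\cdots D_{t_k}}\le1 .
\label{allorders}
\end{equation}
{\it The normalized correlator satisfies}
\begin{equation}
Y(z)\le1-z/2\qquad(0\le z\le1).
\label{cusp}
\end{equation}

{\it Proof.} Let $\phi_{t,i}$ be the configuration just after the
$i$th exit in avalanche $t$. Let $\Phi\ge0$ be any function of
$D_1,\dots,D_{t-1}$. Write $D_t=\sum_{i\ge1}\one_{\{D_t\ge i\}}$ and
condition on the history up to the $i$th exit. Lemma 3 and the Abelian
property give, for $u\ge0$,
\begin{equation}
\av{\Phi D_tM_{t+u}}
=\Big\langle\Phi\sum_{i=1}^{D_t}\mu(\phi_{t,i}+ue_L)\Big\rangle .
\label{key}
\end{equation}
By Eq.(\ref{mono}) the right-hand side is nondecreasing in $u$. Since
$D_{t+u}=1+M_{t+u-1}-M_{t+u}$, it follows that
\begin{equation}
\av{\Phi D_tD_{t+u}}\le\av{\Phi D_t}\qquad(u\ge1).
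\end{equation}
Removing the latest factor repeatedly proves Eq.(\ref{allorders}). The
second difference in Eq.(\ref{convex}) equals $1-\av{D_tD_{t+u}}$,
which therefore lies in $[0,1]$. A convex function that tends to zero
is nonincreasing and nonnegative.

For Eq.(\ref{cusp}), take $0<z\le1$ with $Y(z)>0$. A supporting line of
$Y$ at $z$ has an intercept $w\in(Y(z),1]$. The triangle under this
line has area $w^2z/[2(w-Y(z))]$, which cannot exceed
$\int_0^\infty Y=1$. Hence $Y(z)\le w-w^2z/2\le1-z/2$. $\square$

Every limit of $Y$ as $L\to\infty$ inherits Eq.(\ref{cusp}), and so
cannot be flat at the origin. The constant $1/2$ is optimal among
bounds valid for all $L$: in ARW with $L=1$ the $M_t$ are independent,
and equality holds.

We next bound the amplitude of the cusp. Put $s(u)=C(u)-C(u+1)$. The
usual relation between the cusp and the jumps \cite{Wiese} reads
$s(0)=\av{D(D-1)}/2$. Let $Z=M'-M$ be the difference of two independent
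steady-state masses.

{\it Theorem 2. Under inlet driving, $s(u)\ge\av{(Z-u)_+}$ for all
integers $u\ge0$, and}
\begin{equation}
\tfrac12\av{|Z|}\le\tfrac12\av{D(D-1)}\le\sqrt2\,\sigma .
\label{amp}
\end{equation}
{\it In geometry (R), $\sigma\ge c_1L$, where $c_1>0$ depends only on
the threshold law.}

{\it Proof.} We have $s(u)=-\Cov(D_t,M_{t+u})$, so Eq.(\ref{key}) gives
\begin{equation}
s(u)=\Big\langle\sum_{i=1}^{D_t}
\big[\bar M-\mu(\phi_{t,i}+ue_L)\big]\Big\rangle .
\end{equation}
If $\phi$ has mass $j$, then $\cM(\phi+ue_L)\le j+u$. Together with
Eq.(\ref{dom}), this yields $\mu(\phi+ue_L)\le\av{\min(j+u,M')}$. The
bracket is thus at least $\av{(M'-j-u)_+}$. The masses of the
$\phi_{t,i}$ run once through the integers $M_t\le j\le M_{t-1}$.
Because $M_t\le M_{t-1}+1$, a given $j$ occurs with probability
\[
P(M_t\le j)-P(M_{t-1}\le j-1)=P(M=j).
\]
Summing over $j$ proves $s(u)\ge\av{(Z-u)_+}$, and $u=0$ gives the
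lower bound in Eq.(\ref{amp}). By Theorem 1, $s(u)\ge(s(0)-u)_+$.
Therefore $\sigma^2=\sum_us(u)\ge s(0)^2/2$, which is the upper bound.

For the last claim, let $p=P(\theta=\theta_+)<1$. In the steady state
$\theta_--1\le f_x\le\theta_+$, since a smaller load would allow $h_x$
to be lowered, contradicting minimality. The final state is $h$ exactly
when $h$ is reachable and stable. Reachability depends only on
thresholds below $h$, and stability only on those at $h$. Since $f$
determines $h$, two facts follow. First, a given $f$ has probability at
most $p^{L-J}$, where $J$ counts the sites with $f_x<\theta_+$. Second,
given $f$, each current threshold equals $\theta_+$ with probability at
least $p$.

Set $K=\theta_+-\theta_-+1$ and $q=(1-p)/(2K)$. The first fact and
Jensen's inequality give
\[
q^{\av J}\le\av{q^J}\le(p+Kq)^L=[(1+p)/2]^L ,
\]
so $\av J\ge c_2L$ with $c_2>0$. By the second fact, a grain added at a
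site $v$ with $f_v<\theta_+$ causes no toppling with probability at
least $p$. It then raises $M$ by $L+1-v$. The states before and after
both have law $\pi$, so
\[
4\sigma^2\ge p\,(L+1-v)^2P(f_v<\theta_+).
\]
Summing over $v$ gives
$4L\sigma^2\ge p\av{J^3}/3\ge p(c_2L)^3/3$. $\square$

With $\kappa=\av{|Z|}/(2\sigma)$, Theorems 1 and 2 imply, for all
$z\ge0$,
\begin{equation}
\kappa z-\frac{z^2}{2}\le1-\frac{C(\sigma z)}{\sigma^2}\le\sqrt2\,z .
\label{linear}
\end{equation}
In units of $\sigma$, the singularity is thus never sharper than
linear. Its slope also stays nonzero whenever $\kappa$ does, as happens
if $(M-\bar M)/\sigma$ has a nondegenerate limit law. We do not prove
that last property, and Eq.(\ref{cusp}) does not need it.

The upper bound also gives $\tau\ge\sigma/\sqrt8$. For the rice pile,
$\tau$ therefore diverges at least linearly in $L$, and the cusp in
Eq.(\ref{cusp}) is a macroscopic feature. For (S) and ARW our bounds
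hold at every $L$, but we do not prove that $\sigma$ diverges. Oslo
simulations give $\sigma\sim L^{1/4}$ in (S) \cite{GDM}.

{\bf b)} The self-organized protocol of \cite{BAM} adds each grain at a
uniformly chosen site. An exit then need not refresh the whole pile,
and the proof of convexity fails. The cusp survives because the two
drives can be compared. Let $C_r$, $\tau_r$ and $Y_r$ refer to
random-site driving. By Lemma 2 the steady state is unchanged, so
$C_r(0)=\sigma^2$. Put $\Gamma=\sigma^2-C$ and
$\Gamma_r=\sigma^2-C_r$.

{\it Theorem 3. In (S) and in ARW, for every $L$ and $u\ge0$,}
\begin{equation}
c\,\Gamma(u)\le\Gamma_r(u)\le\Gamma(u),
\label{sandwich}
\end{equation}
{\it with $c=1/8$ in (S) and $c=1/2$ in ARW. Consequently,}
\begin{equation}
Y_r(z)\le1-cz/2\qquad(0\le z\le1).
\label{cuspr}
\end{equation}

{\it Proof.} Stabilize $\phi^*$, of mass $M^*$, in the order of
Lemma 3. For $j<M^*$, the event $M_0\le j$ says that some exit brings
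the mass down to $j$. Call the fresh configuration at that exit
$\phi_j$. Let $M[n]$ be the mass after adding $n$ and relaxing; its
mean is $\bar M$ for every $n$. From
$M_0=M^*-\sum_{j<M^*}\one_{\{M_0\le j\}}$ we obtain
\begin{equation}
\Cov(M_0,M[n])=\sum_{j<M^*}
\big\langle\one_{\{M_0\le j\}}[\bar M-\mu(\phi_j+n)]\big\rangle .
\end{equation}
Insert Eq.(\ref{compare}) and average over the $u$ driving sites. For
integer $u$ this gives
\begin{equation}
C(u)\le C_r(u)\le\av{C(B)} .
\label{CB}
\end{equation}
The first inequality is the upper bound in Eq.(\ref{sandwich}). By
Theorem 1, $\Gamma$ is concave with $\Gamma(0)=0$. Since $0\le B\le u$,
the second inequality gives $\Gamma_r(u)\ge\av B\,\Gamma(u)/u$.

In ARW, $\av B=u(L+1)/(2L)\ge u/2$. In (S), $\sum_iv_i$ is uniform
modulo $L$, so $\av B\ge(u-1)/2$. Hence $\Gamma_r(u)\ge\Gamma(u)/4$ for
$u\ge2$. For $u=1$, use $\Gamma_r(u)=\av{(M_u-M_0)^2}/2$ and the
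triangle inequality to get $\Gamma_r(1)\ge\Gamma_r(2)/4$. Two grains
give $B\ge1$ with probability at least $1/2$, so
$\Gamma_r(2)\ge\Gamma(1)/2$. This proves Eq.(\ref{sandwich}) at
integers, and linear interpolation preserves it.

Finally, Eq.(\ref{CB}) shows that $\tau\le\tau_r<\infty$. Therefore
\[
1-Y_r(z)\ge\frac{c\,\Gamma(\tau_rz)}{\sigma^2}
\ge\frac{c\,\Gamma(\tau z)}{\sigma^2}\ge\frac{cz}{2}.\quad\square
\]

For large $u$, $B/u$ concentrates near $(L+1)/(2L)$. Equation
(\ref{CB}) then confines the random-site correlator between the convex
curves $C(u)$ and, approximately, $C(u/2)$.

{\bf c)} We turn to DP with many absorbing states. On a periodic
lattice of $N$ sites, in any dimension, the It\^o equations used in
\cite{BAM} are
\begin{align}
\partial_t\rho&=a\rho-b\rho^2+\gamma\rho\Psi+\nabla^2\rho
+\sigma_0\sqrt\rho\,\eta,\nonumber\\
\partial_t\Psi&=(\alpha-\beta\Psi)\rho ,
\label{dp}
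\end{align}
with $b,\beta,\sigma_0>0$, $\gamma\ge0$ and white noise $\eta$. In each
absorbing state we choose a site $v$ uniformly, set
$\rho_v=\varepsilon>0$, and raise $\Psi_v$ by $\delta$. Define
$y=(\Psi-\alpha/\beta)/\delta$ and $M=\sum_xy_x$. We work in the region
$y\ge0$, which the dynamics preserves.

{\it Theorem 4. Let $\delta\to0$ with $N$ and $\varepsilon$ fixed. In
any steady state, $C(u)$ converges at integer $u$ to}
\begin{equation}
C(u)=C(0)\,r^u,\qquad r=\av{e^{-\beta H_x}} .
\label{exp}
\end{equation}
{\it Here $H_x$ is the time-integrated activity at $x$ in a randomly
seeded avalanche of the plain DP equation ($\gamma=0$) with linear
coefficient $a_0=a+\gamma\alpha/\beta$.}

{\it Proof.} Let $\tilde H(t)$ be the integrated activity of
Eq.(\ref{dp}) in avalanche $t$. Solving the equation for $\Psi$ gives
\begin{equation}
y_x(t)=\big[y_x(t-1)+\one_{\{v_t=x\}}\big]e^{-\beta\tilde H_x(t)} .
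\label{rec}
\end{equation}
During this avalanche, the linear coefficient of $\rho$ lies between
$a_0$ and $a_1=a_0+\gamma\delta[1+\max_xy_x(t-1)]$. The Yamada-Watanabe
comparison argument \cite{YW} applies, since the noise is diagonal and
$1/2$-H\"older and the coupling between sites is cooperative. It shows
that solutions with the same noise are ordered like their linear
coefficients, and depend continuously on them. Thus
$H^{a_0}\le\tilde H\le H^{a_1}$, where the superscript labels plain DP.
The total activity in plain DP is dominated by a logistic Feller
diffusion, which dies out in finite time \cite{Lambert}. Hence $H^{a}$
is finite, and $H^a\to H^{a_0}$ as $a\downarrow a_0$.

Iterating Eq.(\ref{rec}) in a steady state gives
\begin{equation}
y_x(0)=\sum_{k\ge0}\one_{\{v_{-k}=x\}}
\exp\Big[-\beta\sum_{j=0}^k\tilde H_x(-j)\Big].
\end{equation}
Let $y^0$ be the same series with $H^{a_0}$ in place of $\tilde H$. Its
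terms decay geometrically in mean square, and $0\le y\le y^0$. The
latter bound forces $a_1\to a_0$ in each avalanche as $\delta\to0$. By
dominated convergence, $y\to y^0$ in mean square.

For $y^0$, the pairs $(v_t,H^{a_0}(t))$ are independent and identically
distributed. By Eq.(\ref{rec}), the conditional mean of $y^0_x(t)$
given the past is $r\,y^0_x(t-1)$ plus a constant. Translation
invariance makes $r$ independent of $x$. Summing over $x$ and iterating
yields Eq.(\ref{exp}). $\square$

The number $1-r$ is the mean fraction of the excess background that one
avalanche erases. When it is small, Eq.(\ref{exp}) becomes
\begin{equation}
Y(z)=e^{-z}.
\end{equation}
This answers the question of \cite{BAM} in the weak-driving limit. The
DP cusp has unit slope in every dimension and at any distance from
criticality, so its shape carries no information on the DP exponents.
With open boundaries $r$ depends on the site, and the same proof gives
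$C(u)=\sum_x\Cov(M_0,y_x(0))\,r_x^u$. The simulations in \cite{BAM}
used open boundaries and a finite $\delta$, so they need not follow
Eq.(\ref{exp}) exactly.

To summarize, the mass correlator of an inlet-driven threshold pile or
activated random walk is convex at every size. This forces a cusp whose
normalized slope is at least $1/2$, and a size-independent bound
remains under random-site driving. The proofs make no scaling
assumption and apply equally to the quenched and annealed descriptions.

Equations (\ref{convex}), (\ref{allorders}) and (\ref{amp}) have no
adjustable parameters. They refer to the geometry of the Oslo
experiment, in which grains enter a narrow channel at one end and leave
at the other \cite{Frette}. Testing them requires only a record of the
weight after each added grain. A violation would point to an ingredient
absent from these models, such as inertia or a memory of friction that
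survives toppling.

Several cases lie outside our results. We have not proved that $Y$
converges, or that different conserved models share one limit. Lemma 3
relies on a chain with a single outlet, and does not cover two open
ends, a confining parabola, or $d>1$. Nor do we treat the Manna rule,
for which exact convexity is false: the mass of a one-site Manna pile
alternates between $0$ and $1$. Does convexity hold for such models in
the scaling limit? Is there a substitute for Lemma 3 in higher
dimensions?

\end{document}
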